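\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frp}{\mathfrak p}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bU}{\mathbf U}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
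\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title[Admissible supercuspidal locally analytic representations]
{On the existence of admissible supercuspidal locally analytic
representations of $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a $p$-adic field and $n\geq 2$. We prove that for every
infinitesimal character the group $\GL_n(L)$ has infinitely many locally
$L$-analytic representations which are admissible, topologically absolutely
irreducible, and not subquotients of any proper parabolic induction. They have
canonical dimension $n(n-1)/2$, so none of them is locally algebraic. They are
cut out of a space of automorphic forms by Hecke operators, whose $p$-adic
independence we derive from the product formula and Rankin--Selberg theory.
\end{abstract}

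\maketitle
\tableofcontents

\section{Introduction}

Let $G=\GL_n(L)$, where $n\geq 2$ and $L$ is a finite extension of $\bbQ_p$,
and let $d=n(n-1)/2$ be the dimension of the flag variety. We are concerned
with those admissible locally $L$-analytic representations of $G$, in the sense
of Schneider and Teitelbaum \cite{ST1,ST2}, which cannot be reached by
parabolic induction. We call a topologically irreducible admissible
representation {\it supercuspidal} if it is not a subquotient of $\Ind_P^G(W)$
for any proper parabolic subgroup $P$ and any admissible locally analytic
representation $W$ of its Levi quotient. Tensor products of smooth
supercuspidal and algebraic representations are examples, but they are locally
algebraic and their infinitesimal characters are regular and integral. The
problem is to find genuinely analytic examples, and to decide which
infinitesimal characters occur.

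Representations coming from category $\mathcal O$ are well understood by work of
Orlik and Strauch \cite{OS}. Cuspidality was taken up by Kisin and Strauch
\cite{KS}, and Kohlhaase \cite{Ko2} proposed a homological version of it. Our
starting point is the paper \cite{Or1} of Orlik, who globalizes cuspidal weight
modules of $\gl_n$ by compact induction. The results are ind-admissible but not
admissible. For $\GL_2$, Bode shows in the appendix that they carry non-trivial
Hecke operators, and the paper expresses the hope that such operators will
produce admissible irreducible representations. Irreducible compact inductions
were obtained afterwards in \cite{Or2} and \cite{Bo}, again in the
ind-admissible setting. Admissible examples are known for $n=2$, from the
$p$-adic Langlands correspondence for $\GL_2(\bbQ_p)$ \cite{CD} and from
Drinfeld's coverings \cite{AW2}. The recent finiteness theorems of Sorgdrager
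\cite{So} and Ding \cite{Di} also concern $n=2$. For $n\geq 3$ we know of no
admissible supercuspidal example in the literature with a non-integral
infinitesimal character.

Our main result solves the existence problem for all $n$, $L$ and $p$.

\vskip8pt
\noindent{\bf Theorem A.} {\it Let $\chi:Z(\gl_n(L))\to\overline{\bbQ}_p$ be
any $L$-algebra homomorphism. There is a locally $L$-analytic representation
$V$ of $G$, over a finite extension of $L$, with the following properties.

\vskip4pt
\noindent (i) $V$ is admissible and topologically absolutely irreducible, with
infinitesimal character $\chi$.

\vskip4pt
\noindent (ii) $V$ is supercuspidal.

\vskip4pt
\noindent (iii) If $N$ is the unipotent radical of a proper parabolic subgroup,
then $V$ has no non-zero continuous $N$-invariant linear form.

\vskip4pt
\noindent (iv) $V$ has canonical dimension $d$. In particular it has no
non-zero locally algebraic vector.

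\vskip4pt
\noindent Over $\overline{\bbQ}_p$ there are infinitely many such $V$, even up
to twists by characters.}
\vskip8pt

Kohlhaase's notion of supercuspidality asks for the vanishing of all homology
groups $H_i(N,V)$. Part (iii) says that the Hausdorff quotient of $H_0(N,V)$
vanishes. We do not prove the full homological condition.

As suggested in \cite{Or1}, we cut down a large representation by Hecke
operators. However, we start from locally analytic automorphic forms on a
definite unitary group, so that admissibility is automatic. Globalization also
gives the existence of supercuspidal representations modulo $p$ \cite{HKV}.
There, irreducible subrepresentations exist for formal reasons. Here they need
not, and this is the main difficulty. The forms with a fixed infinitesimal
character have dimension $2d$, and we need $d$ independent Hecke operators to
arrive at modules of finite length. The required independence is our second
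result. See Definition \ref{good} and Theorem \ref{indep} for the precise
statement.

\vskip8pt
\noindent{\bf Theorem B.} {\it For every weight $\lambda$ there are an integral
weight $\mu$ and $d$ Hecke operators with the following property. They preserve
a lattice in the Banach module attached to the automorphic forms of
infinitesimal character $\chi_{\lambda+\mu}$ and of a fixed cuspidal type, and
their reductions are algebraically independent on a finite cover of the
nilpotent cone.}
\vskip8pt

The proof compares two estimates for a determinant of Hecke eigenvalues, in the
manner of the determinant method of Bombieri and Pila \cite{BP}. There are about
$R^{d+n}$ classical eigenforms of weight at most $R$. Rankin--Selberg theory,
used as in the large sieve of Duke and Kowalski \cite{DK}, gives a non-zero
determinant of small height. By the product formula it is not too divisible by
$p$. If Theorem B failed, a count with valuations in the style of Okounkov
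\cite{KK} would make it more divisible than that. No Galois representations are
used.

Supercuspidality is detected by an exact functor. It is an analytic version of
the isotypic part for a very cuspidal type of Carayol \cite{Ca}. Smooth
cuspidal types were applied to $p$-adic automorphic forms in \cite{EP}.

Section 2 sets up this functor. Section 3 contains the local estimates over
completed enveloping algebras, and section 4 the global estimate. Theorem B is
proved in section 5. We construct irreducible representations in section 6 and
finish the proof of Theorem A in section 7.

\vskip8pt
{\it Notation and conventions:} The coefficient field
$K\subset\overline{\bbQ}_p$ is a finite extension of $L$ containing $\mu_p$,
which we enlarge when necessary. It has integers $O_K$, uniformizer $\varpi$ and
residue field $k$. The valuation $v$ satisfies $v(p)=1$. We put
$\frg=\gl_n(K)$. We write $F_eU(\frg)$ for the elements of degree at most $e$
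and $Z(\frg)$ for the centre of $U(\frg)$. For $\nu\in K^n$, the character of
$Z(\frg)$ on the Verma module of highest weight $\nu$ is $\chi_\nu$. For
dominant $\xi\in\bbZ^n$, the irreducible algebraic representation of highest
weight $\xi$ is $W_\xi$. Modules are left modules. Matrices over
non-commutative rings act on row vectors from the right. We have $0\in\bbN$.

\section{Preliminaries on locally analytic representations}

We fix $\lambda\in K^n$ for the rest of the paper. Let $\kappa=1$ for odd $p$
and $\kappa=2$ for $p=2$. Choose $r\in p^{\bbQ}$ with $1/p<r$ and
$r^\kappa<p^{-1/(p-1)}$, and $c\in K$ with $|c|=r^\kappa$. Set
$\epsilon=v(c)-\frac1{p-1}>0$. Choose an integer $t\geq 3$ so large that
$b=p^t/c$ and $s=v(b)$ satisfy
$$s\geq 1,\qquad v(\lambda_i)\geq 1-s\quad(1\leq i\leq n).$$
Let $H=1+p^tM_n(O_L)$.

The distribution algebra $D(H)$ is the Fr\'echet--Stein limit of its Banach
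completions $D_j=D_{r^{1/p^j}}(H)$, $j\geq0$. Let $A_j^\circ$ be the $p$-adic
completion of $U(p^jb\,\gl_n(O_K))$ and $A_j=A_j^\circ[1/p]$. Then $D_0=A_0$,
and $D_j$ is a finite free $A_j$-module. See \cite[Thm. 1.4.2]{Ko1},
\cite[\S\S5, 6]{Sch}, or the summary in \cite[\S5]{Or1}. We write $A=A_0$ and
$A^\circ=A_0^\circ$, and extend $v$ to $A$ by means of the lattice $A^\circ$.

For $h\in H$ we have $\log h=cY$ with $Y\in b\,\gl_n(O_K)$, and
$\delta_h=\sum_i c^iY^i/i!$ in $A$. Since
$v(c^i/i!)\geq i\epsilon+\frac1{p-1}$ for $i\geq1$, we obtain
\begin{equation}\label{near1}
v(\delta_h-1)>\tfrac1{p-1}
\end{equation}
and, for every $e\geq0$,
\begin{equation}\label{overconv}
O_K[H]\subset F_eU(\frg)+\{a\in A\mid v(a)\geq\epsilon e\}.
\end{equation}

Let $k_L$ be the residue field of $L$. Fix $\beta\in M_n(k_L)$ with irreducible
characteristic polynomial and a non-trivial character $\psi_0:k_L\to\mu_p$.
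They define a smooth character of $H$,
$$\psi(1+p^tx)=\psi_0(\operatorname{tr}(\beta\bar x)).$$

\begin{lemma}\label{type}
If $N$ is the unipotent radical of a proper parabolic subgroup of $G$, then
$\psi$ is non-trivial on $N\cap H$. Consequently an irreducible smooth complex
representation of $G$ which contains $\psi$ is supercuspidal.
\end{lemma}

\begin{proof}
There is a subspace $0\neq Y\neq L^n$ such that $N$ contains all $1+x$ with
$xL^n\subset Y$ and $xY=0$. Let $\bar Y\subset k_L^n$ be the reduction of
$Y\cap O_L^n$. If $\psi$ were trivial on $N\cap H$, then $\beta$ would be
orthogonal to $\Hom(k_L^n/\bar Y,\bar Y)$ for the trace form. It would then
stabilize $\bar Y$, which is impossible. Applying this to all conjugates of
$N$, we see that every $G$-translate of a $\psi$-eigenvector vanishes in the
$N$-coinvariants.
\end{proof}

Let $\cC_G$ be the abelian category of coadmissible $D(G)$-modules. By duality
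it is anti-equivalent to the category of admissible representations. For
$M\in\cC_G$ we put
$$M_j=D_j\otimes_{D(H)}(M\otimes\psi).$$
Note the twist by $\psi$, which does not change the action of $\frg$. We use
the following facts from \cite[\S3]{ST2}. The functor $M\mapsto M_j$ is exact,
$M_j$ is finitely generated, and $M\to M_j$ is continuous with dense image.
Closed $D(H)$-submodules $M'\subset M$ correspond to families $M'_j\subset M_j$
compatible with base change. Under this correspondence, the closure of a sum
corresponds to the levelwise sum.

Let $W$ be an algebraic representation and let $M$ be finitely presented over
$D(H)$. Then $W\otimes M\in\cC_G$ and $(W\otimes M)_0=W\otimes M_0$, with
diagonal actions. Indeed $W\otimes D(H)$ and $W\otimes A$ are both free on a
basis of $W$.

The ring $A^\circ/\varpi$ is commutative. By the trace form we identify it with
the coordinate ring of $\gl_{n}$ over $k$. A {\it lattice} in a finitely
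generated $A$-module $Y$ is a finitely generated $A^\circ$-submodule $Y^\circ$
spanning $Y$. We let $\Ch(Y)\subset\gl_n(\bar k)$ be the support of
$Y^\circ/\varpi$. It is independent of the lattice and of $K$, and in a short
exact sequence the set for the middle term is the union of the other two. Its
dimension is the canonical dimension of $Y$, cf.\ \cite[\S3]{AW1}. The
dimension filtration of $M\in\cC_G$ is $G$-stable and compatible with passage
to $M_j$, by \cite[\S8]{ST2} and \cite{Sch}. Hence
\begin{equation}\label{pure}
\dim M=\dim\Ch(M_0)\quad\text{if $M$ is simple in $\cC_G$ and $M_0\neq0$.}
\end{equation}

\section{Completed enveloping algebras}

Call $\nu\in K^n$ {\it small} if $v(\nu_i)\geq1-s$ for all $i$. All elements of
$\lambda+\bbZ^n$ are small. The Capelli elements
$z_1,\dots,z_n\in U(\gl_n(\bbZ))$ generate $Z(\frg)$, and their symbols are the
coefficients of the characteristic polynomial. In every characteristic these
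coefficients form a regular sequence defining the nilpotent cone $\cN$, which
is a normal variety of dimension $2d$ and degree $n!$ \cite{Ja}. For small
$\nu$ we have $v(b^i\chi_\nu(z_i))>0$. Therefore
$$B_\nu^\circ=A^\circ/\big(b^i(z_i-\chi_\nu(z_i))\big)_{1\leq i\leq n}$$
is $\varpi$-torsion free, with $B_\nu^\circ/\varpi=k[\cN]$. So
$B_\nu=B_\nu^\circ[1/p]$ is a noetherian domain. The lattice $B_\nu^\circ$
defines a discrete valuation $v$ on its skew field of fractions $\cQ_\nu$, with
uniformizer $\varpi$ and residue field $k(\cN)$.

Choose ordered monomials in the standard basis of $b\,\gl_n(O_K)$ which reduce
to a basis of $k[\cN]$. They are an orthonormal basis of $B_\nu$. By a
dimension count, those of degree at most $e$ span the image of $F_eU(\frg)$ in
$U_\nu=U(\frg)/(\ker\chi_\nu)$. Thus $U_\nu\subset B_\nu$, and
$U_\nu^\circ=U_\nu\cap B_\nu^\circ$ is a filtered ring with graded ring
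$O_K[\cN]$.

The first statement concerns Krull dimension in the sense of Gabriel and
Rentschler \cite[Ch. 6]{MR}. The argument is that of Ardakov and Grojnowski
\cite{AG}. We include it because we allow all $p$.

\begin{prop}\label{krull}
A finitely generated $A_j$-module which is killed by a power of
$\ker\chi_\lambda$ has Krull dimension at most $d$.
\end{prop}

\begin{proof}
It suffices to treat $B=A_j/(\ker\chi_\lambda)$. The discussion above applies
to $B$, with $p^jb$ in place of $b$. After conjugating $\lambda$ by the dot
action we may assume that it is dominant in the sense of \cite{BB}. On the flag
scheme over $O_K$, let $\cD$ be the sheaf of $\lambda$-twisted differential
operators generated by $\mathcal O$ and $p^jb\,\gl_n(O_K)$. Let $\widehat\cD$
be its $p$-adic completion, as in \cite[\S6]{AW1}. Then $\cD/\varpi$ is the
sheaf of functions on the cotangent bundle in characteristic $p$. Its ring of
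global sections is $k[\cN]$, by normality and the Springer resolution. Hence
$B^\circ\to\Gamma(\widehat\cD)$ is an isomorphism modulo $\varpi$, and so an
isomorphism.

The functor $\Gamma$ is exact on coherent $\widehat\cD_K$-modules. This is
shown in \cite[\S\S5, 6]{AW1}, and the proof needs no condition on $p$. Indeed,
every coherent module is a quotient of a finite sum of sheaves
$\widehat\cD_K\otimes\mathcal O(-l)$. The higher cohomology of
$\cD\otimes\mathcal O(-l)$ is finitely generated over $U(p^jb\,\gl_n(O_K))$ and
vanishes after inverting $p$ by \cite{BB}. It is therefore killed by a power of
$p$, and this persists after completing the \v Cech complex. So these sheaves
are acyclic, and descending induction on the degree gives the claim.

It follows that $\Gamma(\widehat\cD_KI)=I$ for every left ideal $I\subset B$.
Thus the ordered set of left ideals of $B$ embeds into that of the product of
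the rings $\widehat\cD_K(\Omega)$, where $\Omega$ runs over the Weyl translates
of the big cell. Each factor is a Tate--Weyl algebra on $\bbA^d$. By
Bernstein's inequality \cite[Thm. B]{AW1}, its non-zero finitely generated
modules have canonical dimension between $d$ and $2d$. Canonical dimension is
exact and finitely partitive \cite[\S2]{AW1}, so each factor has Krull
dimension at most $d$.
\end{proof}

Fix $m\geq1$. For $T\in M_m(B_\nu)$ let $v(T)$ be the least valuation of an
entry, and put
$$w_\nu(T)=\lim_{i\to\infty}v(T^i)/i.$$
This is unchanged by extension of $K$. For commuting matrices we have
$w_\nu(T+T')\geq\min(w_\nu(T),w_\nu(T'))$.

\begin{lemma}\label{spectral}
(i) We have $w_\nu(T)\in\frac1{m!}v(K^\times)\cup\{\infty\}$. If
$w_\nu(T)\geq0$, then the powers of $T$ are bounded.

(ii) If $v(T)\geq0$ and $w_\nu(T)\geq\tau\in\bbN$, then $v(T^m)\geq\tau$.
\end{lemma}

\begin{proof}
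(i) We let $T$ act on $\cQ_\nu^m$. Putting it in block triangular form reduces
both claims to the case of a cyclic space of dimension $e\leq m$, with basis
$x,xT,\dots,xT^{e-1}$. Write $xT^e=\sum_{i=1}^ea_ixT^{e-i}$ and let
$\omega=\min_i v(a_i)/i$. If $\omega=\infty$, then $T$ is nilpotent. Otherwise
declare the basis orthogonal, with $xT^i$ of valuation $i\omega$. Then $T$
raises valuations by at least $\omega$. The induced map on the associated
graded space, which has dimension $e$, has non-zero $e$-th power. It is
therefore not nilpotent, and $w_\nu(T)=\omega$. Both claims follow.

(ii) The standard lattice $Y_0\subset\cQ_\nu^m$ over the valuation ring
satisfies $Y_0T\subset Y_0$. By (i) there is a lattice $Y_1$ with
$Y_1T\subset p^\tau Y_1$. Choose a basis $(x_i)$ of $Y_0$ such that
$(\varpi^{e_i}x_i)$ is a basis of $Y_1$. In this basis
$$v(T_{ij})\geq\max\big(0,\ \tau+(e_j-e_i)v(\varpi)\big).$$
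In any product $T_{i_0i_1}\cdots T_{i_{m-1}i_m}$ an index is repeated. The
factors between the two occurrences contribute valuation at least $\tau$.
\end{proof}

Now let $\mathbb E\subset M_m(K[H])$ be a commutative $K$-algebra. It acts on
$B_\nu^m$ for every small $\nu$.

\begin{dfn}\label{good}
A small weight $\nu$ is {\it good} for $\mathbb E$ if the following holds after
a finite extension of $K$. There are $T_1,\dots,T_d\in\mathbb E$ and a lattice
$X^\circ\subset B_\nu^m$ stable under them, such that the support of
$X^\circ/\varpi$ in $(\cN\times\bbA^d)_{\bar k}$ has an irreducible component
which dominates both $\cN$ and $\bbA^d$. Here the coordinates of $\bbA^d$ act
through the $T_i$.
\end{dfn}

\begin{prop}\label{count}
There is a constant $C$, depending only on $n,m,\epsilon$, with the following
property. Let $\nu$ be small and not good, and let $\tau\geq1$ be an integer.
Let $\Lambda$ be a finite free $O_K$-module with a linear map to
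$\mathbb E\cap M_m(O_K[H])$. Then $\Lambda$ has a direct summand of corank at
most $C\tau^{d-1}$ on which $w_\nu\geq\tau$.
\end{prop}

\begin{proof}
The function $w_\nu$ defines a seminorm on $\Lambda\otimes K$ and is
non-negative on $\Lambda$. Choose a basis of $\Lambda$ which is orthogonal for
it \cite[Ch. II, \S1]{We}. We have to bound the number $N_1$ of basis vectors
with $w_\nu<\tau$.

{\it Step 1: reduction modulo $\varpi$.} By Lemma \ref{spectral}, for some
$N_2\geq N_1/m!$ of these vectors the values of $w_\nu$ are congruent modulo
$v(K^\times)$. Adjoin $\varpi^{1/m!}$ to $K$, which does not change $k$, and
divide each vector by the appropriate power of it. Renaming the field and its
uniformizer, we get commuting matrices
$$T_1,\dots,T_{N_2}\in p^{-\tau}M_m(O_K[H])$$
with $w_\nu(\sum a_iT_i)=0$ whenever the $a_i\in O_K$ are not all divisible by
$\varpi$. For coefficients in the old field this is orthogonality. The general
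case follows because the residue field is the same.

By Lemma \ref{spectral}, the smallest $B_\nu^\circ$-submodule
$X^\circ\subset B_\nu^m$ which contains $(B_\nu^\circ)^m$ and is stable under
the $T_i$ is bounded. So it is a lattice. It is generated by finitely many
vectors coming from $K[H]^m$, and $\bar X=X^\circ/\varpi$ has generic rank $m$
over $k[\cN]$. If a combination $\sum a_iT_i$ is nilpotent on
$\bar X\otimes k(\cN)$, then it has $w_\nu>0$. Thus the operators $\bar T_i$ on
$\bar X\otimes k(\cN)$ are linearly independent modulo nilpotents. Since $k$ is
perfect, this remains true over $\bar k$.

The support of $\bar X$ in $(\cN\times\bbA^{N_2})_{\bar k}$ is finite over
$\cN$. At most $m$ of its components dominate $\cN$, and each has degree at
most $m$. On one of them, say $\cZ$, the functions $\bar T_i$ span a space
$\mathcal F$ of dimension at least $N_2/m$. As $\nu$ is not good, no $d$ of the
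$\bar T_i$ are algebraically independent on $\cZ$. So $\mathcal F$ generates a
field of transcendence degree at most $d-1$.

{\it Step 2: a bound for degrees.} The module $X^\circ\cap U_\nu^m$ lies in a
finite free $U_\nu^\circ$-module. Lifting generators of its associated graded
module, we find finitely many elements $x_l$ in it such that each of its
elements of degree at most $e$ lies in $\sum_l(F_eU_\nu^\circ)x_l$. Put
$\bar X_{\leq e}=\sum_lk[\cN]_{\leq e}\,\bar x_l$.

Let $x$ be one of the generators of $X^\circ$ from Step 1, and let $\mathbf T$
be a monomial of degree $i$ in $T_1,\dots,T_{N_2}$. Then $x\mathbf T$ comes
from $p^{-i\tau-O(1)}O_K[H]^m$, where $O(1)$ is independent of $\mathbf T$. By
\eqref{overconv} it is congruent modulo
$\varpi(B_\nu^\circ)^m\subset\varpi X^\circ$ to an element of $U_\nu^m$ of
degree at most $i\tau/\epsilon+O(1)$. Therefore
\begin{equation}\label{growth}
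\bar x\,\bar{\mathbf T}\in\bar X_{\leq i\tau/\epsilon+O(1)} .
\end{equation}

Choose a Noether normalization
$\bar k[y]=\bar k[y_1,\dots,y_{2d}]\subset\bar k[\cN]$ by linear forms. The
$\bar k(y)$-vector space obtained from $\bar X$ has dimension $m'=m\cdot n!$.
Give $\bar k(y)$ the absolute value $\exp(\deg)$. By \eqref{growth}, every
$\bar k$-linear combination of the $\bar T_i$ has spectral radius at most
$\exp(\tau/\epsilon)$ on this space. Now let $f\in\mathcal F$, and let
$\sum_{i=0}^ea_if^{e-i}=0$ be its minimal equation over $\bar k(y)$, with
$a_0=1$ and $e\leq m'$. Its roots are eigenvalues of such a combination, and
they are integral over $\bar k[y]$. Hence
$$a_i\in\bar k[y],\qquad\deg a_i\leq m'\tau/\epsilon .$$

{\it Step 3: counting.} Let $\ord$ be the valuation on $\bar k(y)$ which sends
a polynomial to its lexicographically least exponent, and extend it to
$\bar k(\cZ)$. The extension has residue field $\bar k$ and values in
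$\frac1{m'!}\bbZ^{2d}$. So $\dim\mathcal F$ is the number of values of $\ord$
on $\mathcal F\setminus\{0\}$. Two terms of the minimal equation of $f\neq0$
have equal order, which gives $\ord f=(\ord a_j-\ord a_i)/(j-i)$ for some
$i<j$. Thus all values lie in the cube
$[-m'\tau/\epsilon,m'\tau/\epsilon]^{2d}$. Functions with $\bbQ$-linearly
independent orders are algebraically independent. So the values also lie in a
subspace of dimension at most $d-1$, which projects injectively to some $d-1$
coordinates. We conclude that
$$N_1\leq m!\,m\,\dim\mathcal F\leq m!\,m\,(2\,m'!\,m'\tau/\epsilon+1)^{d-1}.
\qedhere$$
\end{proof}

Finally we need a Schwarz lemma, which passes from the weights $\lambda+\mu$ to
finite-dimensional representations.

\begin{lemma}\label{schwarz}
Let $u\in A^\circ$ and let $\sigma\geq1$ be an integer. Suppose that the image
of $u$ in $B_{\lambda+\mu}$ has valuation at least $(s+1)\sigma$ for all
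$\mu\in\bbN^n$ with $|\mu|=\sum\mu_i\leq\sigma$. Let $W_\xi^\circ\subset W_\xi$
be the $A^\circ$-lattice generated by a highest weight vector. Then
$uW_\xi^\circ\subset p^\sigma W_\xi^\circ$ for every dominant $\xi\in\bbZ^n$.
\end{lemma}

\begin{proof}
For small $\nu$, consider the completed Verma module of highest weight $\nu$.
It has an orthonormal basis given by ordered monomials in the elements
$bE_{ij}$, $i>j$, and $A^\circ$ acts on it through $B_\nu^\circ$. Each matrix
coefficient of $u$ in this basis is a function
$f(\nu)\in O_K\langle b\nu_1,\dots,b\nu_n\rangle$. For $\nu=\xi$ the unit ball
surjects onto $W_\xi^\circ$. So it suffices to show that
$v(f(\xi))\geq\sigma$.

The coefficient of $x^\alpha$ in $f(\lambda+x)$ has valuation at least
$s|\alpha|$. Passing to falling factorials
$x^{\underline\alpha}=\alpha!\binom x\alpha$, we get
$$f(\lambda+x)=\sum_{\alpha\in\bbN^n}c_\alpha x^{\underline\alpha},\qquad
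v(c_\alpha)\geq s|\alpha| .$$
This expansion is valid for small $x$, where
$v(x^{\underline\alpha})\geq(1-s)|\alpha|$. Take $x=\xi-\lambda$. The terms
with $|\alpha|>\sigma$ have valuation greater than $\sigma$. For
$|\alpha|\leq\sigma$, the number $\alpha!\,c_\alpha$ is an integral combination
of the values $f(\lambda+\mu)$ with $|\mu|\leq\sigma$. Hence
$v(c_\alpha)\geq(s+1)\sigma-|\alpha|$, and the term has valuation at least
$(s+1)\sigma-s|\alpha|\geq\sigma$.
\end{proof}

\section{The automorphic module}

Choose a totally real field $F\neq\bbQ$ with a place $\frp$ such that
$F_\frp=L$. Choose a CM extension $E/F$ which is unramified at all finite
places and split at all places above $p$. Such a pair exists. Start with a
totally real field having $L$ as a completion and an imaginary quadratic field
$E_0$ in which $p$ splits. Compose the former with a real quadratic field in
which $p$ splits and which has the same completions as $E_0$ at the primes
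ramified in $E_0$. Then put $E=FE_0$.

Let $\bU$ be the reductive group over $O_F$ defined by $g\,{}^t\bar g=1$. It is
compact at all real places. A place of $E$ above $\frp$ gives $E\subset L$ and
$\bU(F_\frp)=G$. Put $J=\prod_{u\neq\frp}\bU(O_{F,u})$, the product being over
finite places, and
$$\cX=\bU(F)\backslash\bU(\bbA_F^\infty)/J,\qquad\cA=C^{an}(\cX,K)'.$$
The group $H$ has finitely many orbits on $\cX$, say $m$. Its stabilizers are
finite, hence trivial. So $\cA\in\cC_G$ is free over $D(H)$, with a basis of
$m$ Dirac distributions.

Let $\bbT$ be the commutative ring spanned by the double cosets $T_g=[JgJ]$,
where $g\in\bU(\bbA_F^{p,\infty})$. It acts on $\cA$ by $G$-endomorphisms, and
$T_g$ sends a Dirac distribution to a sum of Dirac distributions. Thus $\bbT$
acts on $\cA\otimes\psi\cong D(H)^m$ through $M_m(O_K[H])$. From now on
$\mathbb E$ is the $K$-span of these matrices.

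The space $S_\xi=\Hom_{D(H)}(\cA\otimes\psi,W_\xi)\cong W_\xi^m$ consists of
the functions $f:\cX\to W_\xi$ with $f(xh)=\psi(h)h^{-1}f(x)$ for $h\in H$. The
ring $\bbT$ acts on it through the same matrices. Put $E'=E(\mu_p)\subset K$.
The rule $\phi(x)=x_\frp f(x)$ shows that $S_\xi$ has the $\bbT$-stable
$E'$-structure
\begin{equation}\label{rational}
\{\phi:\bU(\bbA_F^\infty)/J\to W_\xi(E')\mid
\phi(\gamma xh)=\psi(h)\gamma\phi(x),\ \gamma\in\bU(F),\ h\in H\}.
\end{equation}
For an integer $R\geq2$, let $\Theta_R$ be the set of characters
$\theta:\bbT\to\overline{\bbQ}_p$ which occur in some $S_\xi$ with
$R\geq\xi_1\geq\dots\geq\xi_n\geq0$.

\begin{prop}\label{global}
There is a constant $C$ such that the following holds for all $R\geq2$. The
number $N=\#\Theta_R$ is at least $R^{d+n}/C$, and there are
$T_1,\dots,T_N\in\bbT$ with
$$v\Big(\det\big(\theta(T_i)\big)_{\theta\in\Theta_R,\ 1\leq i\leq N}\Big)
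\leq CNR\log R.$$
\end{prop}

\begin{proof}
Fix an isomorphism $\overline{\bbQ}_p\cong\bbC$. The letter $C$ denotes varying
constants independent of $R$.

{\it Step 1: base change.} By \eqref{rational}, $S_\xi\otimes\bbC$ is the sum
of the spaces $\Hom_H(\psi,\pi_\frp)$, taken with automorphic multiplicities.
Here $\pi$ runs over the automorphic representations of $\bU$ which have
$J$-fixed vectors, are dual to $W_\xi$ at one distinguished real place, and are
trivial at the other real places.

We use the following results of Labesse \cite[Cor. 5.3, Thms. 5.4, 5.9]{La}.
They apply because $F\neq\bbQ$, the extension $E/F$ is unramified at all finite
places, and $\pi$ is unramified at all inert places. There is an isobaric sum
$\Pi$ of discrete automorphic representations of general linear groups over $E$
which is the base change of $\pi$ at every place. If $\Pi$ is cuspidal, then
$\pi$ has multiplicity one.

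If $\pi$ contributes to $S_\xi$, then $\pi_\frp$ is supercuspidal by Lemma
\ref{type}, so $\Pi$ is cuspidal. By strong multiplicity one, the character
$\theta$ determines $\Pi=\Pi_\theta$. It therefore determines $\pi$ and $\xi$,
since the places above $p$ split. Conversely $\Pi_\theta$ determines $\theta$.
So the multiplicity of $\theta$ in $\bigoplus_\xi S_\xi$ is at most
$\dim\pi_\frp^{\ker\psi}$, which is bounded by uniform admissibility \cite{Be}.
Weyl's dimension formula now gives
$$R^{d+n}/C\leq N\leq CR^{d+n}.$$
The representations $\Pi_\theta$ are unitary and unramified outside $\frp$. Up
to unramified twists they have only finitely many components above $\frp$.
Their archimedean parameters are sums of characters $(z/\bar z)^a$ with
$|a|\leq R+n$. In particular no two of them differ by a twist $|\det|^{iy}$.

{\it Step 2: linear independence.} Let $\mathbf n=(\mathbf n_u)$ be a finitely
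supported family of partitions with at most $n$ parts, indexed by the finite
places $u\nmid p$ of $E$. Put $\|\mathbf n\|=\prod q_u^{|\mathbf n_u|}$, where
$q_u$ is the norm of $u$. Let $a_{\mathbf n}(\theta)$ be the product of the
Schur polynomials of the $\mathbf n_u$, evaluated at the Satake parameters of
$\Pi_{\theta,u}$. Cauchy's identity gives
$$L^p(z,\Pi_\theta\times\Pi_{\theta'}^\vee)=\sum_{\mathbf n}
a_{\mathbf n}(\theta)\overline{a_{\mathbf n}(\theta')}\,\|\mathbf n\|^{-z}.$$
Suppose $\theta\neq\theta'$. Then this partial Rankin--Selberg $L$-function is
entire, has polynomial growth in vertical strips, and satisfies the usual
functional equation \cite{Cog}. The Satake parameters have absolute value at
most $q_u^{1/2}$, so it is uniformly bounded on $\operatorname{Re}z=3$. The
conductors are bounded. The functional equation therefore bounds it by
$(R+|y|)^C$ at $z=-2+iy$.

Let $\varphi\geq0$ be smooth, supported in $[\frac12,2]$, with $\varphi(1)=1$.
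Consider the $N\times N$ matrix
$$\mathcal G(\theta,\theta')=\sum_{\mathbf n}a_{\mathbf n}(\theta)
\overline{a_{\mathbf n}(\theta')}\,\varphi(\|\mathbf n\|/X).$$
By Mellin inversion and a shift of the contour to $\operatorname{Re}z=-2$, its
off-diagonal entries have absolute value at most $R^CX^{-2}$. Fix a place
$u\nmid p$ and take $X=q_u^{ni}$ with $i\in\bbN$. The family given by
$(i,\dots,i)$ at $u$ has $\|\mathbf n\|=X$ and $|a_{\mathbf n}(\theta)|=1$, so
the diagonal entries are at least $1$. For a suitable $X\leq R^C$ the matrix is
thus diagonally dominant, and hence invertible. So the functions $a_{\mathbf n}$
with $\|\mathbf n\|\leq2X$ span $\bbC^{\Theta_R}$.

Each $a_{\mathbf n}$ is a linear combination of functions
$\theta\mapsto\theta(T_g)$ for which the matrix $\|\mathbf n\|\,g$ is integral.
Indeed, at a split or inert place, the Satake parameters of $\Pi_u$ are taken
from those of $\pi$, their inverses and $1$. So the Schur polynomial of
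$\mathbf n_u$ is a Weyl-invariant Laurent polynomial in the parameters of
$\pi$, with all exponents at most $|\mathbf n_u|$ in absolute value. The claim
follows from the triangularity of the Satake transform. We can therefore choose
$T_i=T_{g_i}$, $1\leq i\leq N$, with $\det(\theta(T_i))\neq0$ and with $a_ig_i$
integral for positive integers $a_i\leq R^C$ prime to $p$.

{\it Step 3: the product formula.} Let $ag$ be integral. Then so is $ag^{-1}$,
because $g^{-1}={}^t\bar g$. The cosets in $JgJ/J$ are thus determined by
lattices between $aO_E^n$ and $a^{-1}O_E^n$, and there are at most $a^C$ of
them. For every embedding $E'\to\bbC$, the group $\bU(F)$ preserves a norm on
$W_\xi(\bbC)$. Using the supremum norm on \eqref{rational}, we see that all
complex conjugates of $\theta(T_g)$ have absolute value at most $a^C$.

Next, fix a $\GL_n$-stable $\bbZ$-form of $W_\xi$. Consider the functions
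$\phi$ in \eqref{rational} for which $x_u^{-1}\phi(x)$ is integral at $u$, for
all $x$ and all finite places $u$ of $E'$. They form an $O_{E'}$-lattice. Since
$W_\xi$ is a homogeneous polynomial representation of degree at most $nR$, the
operator $a^{nR}T_g$ preserves this lattice. So $a^{nR}\theta(T_g)$ is an
algebraic integer.

Put $\Delta=\det(a_i^{nR}\theta(T_i))$. The set $\Theta_R$ is stable under the
absolute Galois group of $E'$. Hence $\Delta^2$ is a non-zero element of
$O_{E'}$. All conjugates of $\Delta$ have absolute value at most
$N!\,R^{CNR}$. Taking the norm to $\bbQ$ gives $v(\Delta)\leq CNR\log R$. The
$a_i$ are $p$-adic units, so this is the assertion.
\end{proof}

\section{Independence of Hecke operators}

We can now prove Theorem B.

\begin{thm}\label{indep}
There is $\mu\in\bbN^n$ such that $\lambda+\mu$ is good for $\mathbb E$.
\end{thm}

\begin{proof}
Suppose not. Let $R$ be large and take $T_1,\dots,T_N$ as in Proposition
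\ref{global}. Let $\Lambda$ be the free $O_K$-module on these operators. Let
$\sigma\geq1$ be an integer and $\tau=\lceil(s+1)\sigma\rceil$. Apply
Proposition \ref{count} to each of the at most $(\sigma+1)^n$ weights
$\lambda+\mu$ with $\mu\in\bbN^n$, $|\mu|\leq\sigma$, and intersect the
resulting summands. We get a direct summand $\Lambda'\subset\Lambda$ on which
all the $w_{\lambda+\mu}$ are at least $\tau$. Its corank is at most
$C_1\sigma^{d+n-1}$, with $C_1$ independent of $R$ and $\sigma$.

Let $T\in\Lambda'$. By Lemma \ref{spectral}(ii), the entries of $T^m$ satisfy
the hypothesis of Lemma \ref{schwarz}. So $T^m$ maps $(W_\xi^\circ)^m$ into
$p^\sigma(W_\xi^\circ)^m$ for all $\xi$, and
$$v(\theta(T))\geq\sigma/m\qquad(\theta\in\Theta_R).$$
For arbitrary $T\in\Lambda$ we have $v(\theta(T))\geq0$.

Take $\sigma$ maximal with $C_1\sigma^{d+n-1}\leq N/2$. Compute the determinant
of Proposition \ref{global} in a basis of $\Lambda$ which extends a basis of
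$\Lambda'$. This changes it only by a unit, and we obtain
$$\frac N2\cdot\frac\sigma m\leq CNR\log R.$$
But $N\geq R^{d+n}/C$ implies that $\sigma$ is at least a constant multiple of
$R^{1+1/(d+n-1)}$. For large $R$ this is a contradiction.
\end{proof}

\section{Irreducibility}

We first record how simple objects of $\cC_G$ arise.

\begin{lemma}\label{simple}
Let $Q\in\cC_G$, and suppose that every $Q_j$ has finite length. Let $Y$ be a
composition factor of $Q_0$. Then $Q$ has a simple subquotient $M$ in $\cC_G$
such that $Y$ is a composition factor of $M_0$.
\end{lemma}

\begin{proof}
Consider the subobjects $Q'\subset Q$ for which $Y$ occurs in $Q'_0$. A chain
of these has a smallest member at each level $j$. These smallest members are
compatible with base change, so they are the levels of the intersection of the
chain. By Zorn's lemma there is a minimal $Q'$. Let $Q''$ be the closure of the
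sum of its proper subobjects. Then $Q''_0$ is a finite sum of modules in which
$Y$ does not occur. Hence $Q''\neq Q'$, and $M=Q'/Q''$ is as required.
\end{proof}

\begin{thm}\label{irred}
Let $\Sigma\subset\gl_n(\bar k)$ be a finite set. After a finite extension of
$K$ there is an absolutely simple $M\in\cC_G$ on which $Z(\frg)$ acts by
$\chi_\lambda$, such that $\Ch(M_0)$ has dimension $d$ and does not meet
$\Sigma$.
\end{thm}

\begin{proof}
By Theorem \ref{indep} there is a good weight $\nu=\lambda+\mu$. Put
$\cA_\nu=\cA/(\ker\chi_\nu)\cA$, so that $(\cA_\nu)_0=B_\nu^m$. Let
$T_1,\dots,T_d\in\bbT\otimes K$ and $X^\circ$ be as in Definition \ref{good}.
Let $\cZ\subset\cN\times\bbA^d$ be the support of $\bar X=X^\circ/\varpi$, and
let $\cZ_1$ be a component which dominates both factors. Since $\cZ$ is finite
over $\cN$, we have $\dim\cZ=\dim\cZ_1=2d$.

{\it Step 1: translation to $\chi_\lambda$.} Let $W$ be an algebraic
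representation which has $-\mu$ as a weight. The diagonal action gives a
homomorphism $Z(\frg)\to\End(W)\otimes U_\nu$. The target acts faithfully on
the tensor product of $W$ with the Verma module of highest weight $\nu$
\cite[8.4.3]{Dix}. This tensor product has a finite Verma filtration in which
the highest weight $\lambda$ occurs. So the image of $Z(\frg)$ is
finite-dimensional and $\chi_\lambda$ factors through it. Let $z\in Z(\frg)$
map to the corresponding idempotent $\mathbf e\neq0$. Then
$$Q^0=z(W\otimes\cA_\nu)\in\cC_G$$
is killed by a power of $\ker\chi_\lambda$, and $\bbT$ acts on it.

Fix a $\gl_n(O_K)$-stable lattice $W^\circ\subset W$. Let
$\mathbf e'\in\End(W^\circ)\otimes B_\nu^\circ$ be a scalar multiple of
$\mathbf e$ with non-zero reduction, and let $\bar u\in k[\cN]$ be a non-zero
entry of this reduction.

{\it Step 2: the choice of eigenvalues.} The image of
$\cZ_1\cap\{\bar u\neq0\}$ contains a dense open subset $\Omega\subset\bbA^d$.
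Remove from $\Omega$ the finitely many points $\bar a$ for which
$(x,\bar a)\in\cZ$ for some $x\in\Sigma$. We choose
$\bar a=(\bar a_1,\dots,\bar a_d)\in\Omega(\bar k)$ one coordinate at a time,
so that $\bar T_i-\bar a_i$ is injective on
$\bar X/(\bar T_1-\bar a_1,\dots,\bar T_{i-1}-\bar a_{i-1})$. At each stage
only finitely many values are excluded, because there are only finitely many
associated primes. Enlarge $K$ and lift $\bar a_i$ to $a_i\in O_K$.

If an endomorphism of a lattice is injective modulo $\varpi$, then it is
injective and its cokernel is $\varpi$-torsion free. So $(T_i-a_i)_i$ is a
regular sequence on $B_\nu^m$, and $Z^\circ=X^\circ/(T_i-a_i)_i$ is a lattice
in $Z=B_\nu^m/(T_i-a_i)_i$. Hence $\Ch(Z)$ is the fibre of $\cZ$ over $\bar a$.
It does not meet $\Sigma$, and it has dimension at most $d$ by regularity. Its
open subset $\{\bar u\neq0\}$ contains a non-empty fibre of
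$\cZ_1\cap\{\bar u\neq0\}\to\bbA^d$, and so has dimension exactly $d$.

The algebra $b\,\gl_n(O_K)$ acts as zero on $W^\circ/\varpi$. Thus
$\Ch(W\otimes Z)=\Ch(Z)$. The module $\mathbf e'(W^\circ\otimes Z^\circ)$ is a
lattice in $z(W\otimes Z)$. Its reduction maps onto the image of $\mathbf e'$
on $(W^\circ\otimes Z^\circ)/\varpi$, whose support contains
$\Ch(Z)\cap\{\bar u\neq0\}$. Therefore
\begin{equation}\label{dimd}
\dim\Ch(z(W\otimes Z))=d,\qquad\Ch(z(W\otimes Z))\cap\Sigma=\emptyset .
\end{equation}

{\it Step 3: finite length at all levels.} We define quotients $Q^i\in\cC_G$ of
$Q^0$ for $1\leq i\leq d$, each with an action of $\bbT$. Let
$\widetilde Q^{i-1}$ be the quotient of $Q^{i-1}$ by the closure of
$\bigcup_e\ker(T_i-a_i)^e$, and put
$$Q^i=\widetilde Q^{i-1}/(T_i-a_i)\widetilde Q^{i-1}.$$
At each level $j$ we have divided by the $(T_i-a_i)$-power torsion, so
$T_i-a_i$ is injective on $\widetilde Q^{i-1}_j$. The images of its powers form
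a descending chain whose factors are all isomorphic to $Q^i_j$. Hence $Q^i_j$
is zero or has smaller Krull dimension over $A_j$ than $Q_j^{i-1}$. By
Proposition \ref{krull}, $Q^0_j$ has Krull dimension at most $d$. It follows
that $Q^d_j$ has finite length for every $j$.

At level $0$ the sequence $(T_i-a_i)_i$ is regular on the direct summand
$Q^0_0$ of $W\otimes B_\nu^m$. So no torsion is removed there, and
$Q_0^d=z(W\otimes Z)$.

{\it Step 4: conclusion.} By \eqref{dimd}, $Q_0^d$ has a composition factor $Y$
with $\dim\Ch(Y)=d$. Lemma \ref{simple} gives a simple subquotient $M$ of $Q^d$
with $\dim\Ch(M_0)=d$ and $\Ch(M_0)\cap\Sigma=\emptyset$. The ideal
$\ker\chi_\lambda$ acts nilpotently on $M$, hence as zero. By Dospinescu and
Schraen \cite[\S3]{DS}, after a finite extension of $K$ the module $M$ becomes
a finite direct sum of absolutely simple ones. One of the summands has the
required properties.
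\end{proof}

\section{Cuspidality}

It remains to see that the non-vanishing of $M_0$ rules out parabolic
induction.

\begin{prop}\label{cusp}
Let $V$ be a topologically irreducible admissible representation of $G$ whose
dual $M$ satisfies $M_0\neq0$. Then $V$ has properties (ii) and (iii) of
Theorem A.
\end{prop}

\begin{proof}
Let $Q\in\cC_G$, and let $x\in Q$ be fixed by the unipotent radical $N$ of some
proper parabolic subgroup. By Lemma \ref{type} there is $h\in N\cap H$ such
that $\psi(h)$ is a primitive $p$-th root of unity. The image of $x$ in $Q_0$
is killed by
$$\delta_h-\psi(h)=(1-\psi(h))+(\delta_h-1).$$
Since $v(1-\psi(h))=\frac1{p-1}$, this is a unit of $A$ by \eqref{near1}. So
$x$ maps to zero. Consequently $Q_0=0$ whenever such vectors $x$, for varying
$N$, span a dense subspace of $Q$.

If $M$ had a non-zero $N$-fixed vector, its $G$-translates would span a dense
subspace. This would give $M_0=0$, so (iii) holds.

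For (ii), let $I=\Ind_P^G(W)$, where $P$ is proper with unipotent radical $N$
and $W$ is an admissible representation of $P/N$. Then $I$ is admissible
\cite[Prop. 2.1.2]{Em}. For $g\in G$ and $\ell\in W'$, the linear form
$f\mapsto\ell(f(g))$ on $I$ is fixed by $gNg^{-1}$. These forms separate the
points of $I$. By reflexivity and the Hahn--Banach theorem they span a dense
subspace of $I'$. Hence $(I')_0=0$. By exactness the same holds for the dual of
every subquotient of $I$, so $V$ is not among them.
\end{proof}

\begin{proof}[Proof of Theorem A]
Choose $K$ and $\lambda$ such that $\chi_\lambda$ is the composite of $\chi$
with the antipode. Let $V$ be dual to a module $M$ from Theorem \ref{irred}.
Then (i) holds, and Proposition \ref{cusp} gives (ii) and (iii). By
\eqref{pure}, $V$ has canonical dimension $d$. If $V$ had a non-zero locally
algebraic vector, it would be killed by an ideal of finite codimension in
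$U(\frg)$. Then $M_0$ would be finite-dimensional, contradicting $d\geq1$. This
proves (iv).

Each such $V$ has a central character \cite{DS}. Its restriction to
$1+p^tO_L$ depends only on $\lambda$ and $\psi$, because a scalar $h\in H$ acts
on $M_0\neq0$ by $\exp(\chi_\lambda(\log h))$. So if two of our representations
differ by a twist $\eta\circ\det$, then $\eta^n$ is trivial on
$1+p^tO_L=\det H$. This leaves only finitely many possibilities for the
restriction of $\eta\circ\det$ to $H$.

Suppose that finitely many representations have been constructed. Their twists
by these characters give only finitely many sets $\Ch((\cdot)_0)$. Let $\Sigma$
contain a point of each non-empty one. Theorem \ref{irred} then yields a
representation which is not a twist of any earlier one.
\end{proof}

\begin{rmk}
Since $M\mapsto M_0$ is exact, $V$ is also not a subquotient of $\Ind_P^G(W)$
when $W$ is a representation of $P$ with a finite filtration by closed
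subrepresentations whose factors are admissible representations of $P/N$. In
particular $V$ is not a subquotient of any of the representations
$\mathcal F_P^G$ of \cite{OS} with $P\neq G$.
\end{rmk}

\end{document}
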